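\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{propA}{Proposition A$''$}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof that the Hahn--Peters automorphisms\\ have wandering Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hahn and Peters showed that certain polynomial automorphisms $H$ of $\C^4$, depending on a small parameter $\delta\neq 0$, have wandering Fatou components. We give a short proof of their theorem. Orbits passing the semi-parabolic fixed point are compared with one explicit sequence of cotangents, and all non-summable errors cancel in pairs under a reflection of time. No normal forms, approximate Fatou coordinates or two-dimensional Fatou coordinates are needed, and no form of Lavaurs' theorem is assumed.
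\end{abstract}

\section{Introduction}

By a theorem of Sullivan \cite{Sullivan}, every Fatou component of a polynomial in one variable is eventually periodic. Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} discovered that this fails in two variables. Their examples are skew products $P(z,w)=(f(z)+\frac{\pi^2}{4}w,\,g(w))$ built from polynomials
\begin{equation}\label{eq:fg}
\begin{aligned}
f(z)&=z+q_1(z), & q_1(z)&=z^2+az^3+O(z^4),\\
g(w)&=w+q_2(w), & q_2(w)&=-w^2+O(w^3),
\end{aligned}
\end{equation}
and their hypothesis is that the Lavaurs map $\mathcal L_f$, recalled in section 2, has an attracting fixed point.

Hahn and Peters \cite{HP} turned these examples into invertible ones. For $\delta\in\C$ they consider
\begin{equation}\label{eq:H}
H(z,x,w,y)=\Big(F(z,x)+\big(\tfrac{\pi^2}{4}w,0\big),\;G(w,y)\Big),
\end{equation}
where
\begin{align*}
F(z,x)&=\big(z+q_1(z+\delta x),\;\delta x-q_1(z+\delta x)\big),\\
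G(w,y)&=\big(w+q_2(w+\delta y),\;\delta y-q_2(w+\delta y)\big).
\end{align*}
The two components of $F$ add up to $z+\delta x$, and from this one recovers $z$ and, if $\delta\ne0$, also $x$. The same applies to $G$, so $H$ is a polynomial automorphism of $\C^4$ for $\delta\neq0$. The purpose of this note is to give a short proof of the main theorem of \cite{HP}.

\begin{theorem}[Hahn--Peters]\label{main}
Let $f$ and $g$ be polynomials of the form \eqref{eq:fg}, and assume that $\mathcal L_f$ has an attracting fixed point. Then there is $\delta_0>0$ such that $H$ has wandering Fatou components whenever $0<|\delta|<\delta_0$.
\end{theorem}

The difficulty is to follow an orbit of $H$ from time $n^2$ to time $(n+1)^2$, during which it passes close to the origin through the so-called eggbeater. In \cite{HP} this is done with a normal form for $F$, with Ueda's Fatou coordinates \cite{Ueda1,Ueda2}, and with the approximate Fatou coordinates and error estimates of \cite{ABDPR}. Approximate Fatou coordinates are also the tool of Bedford, Smillie and Ueda \cite{BSU} for semi-parabolic maps, and of the later treatments of the one-dimensional non-autonomous problem by Astorg, Boc Thaler and Peters \cite{ABP} and by Astorg and Bianchi \cite{AB}.

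Two observations allow us to do without all of these. First, put $N=2n+1$ and $\epsilon=\pi/N$, and linearize the dynamics along the sequence $-\epsilon\cot(\epsilon k)$. Three errors are too large to be summed in absolute value. They come from the cubic terms, from the coupling between $z$ and $x$, and from the drift of $w$. All three are odd under $k\mapsto N-k$, so they cancel. Second, we let $\delta\to0$ and $n\to\infty$ simultaneously. The steps before and after the eggbeater, whose number we keep fixed, are then handled by continuity, and only the Fatou coordinates of $f$ appear.

Several ingredients are borrowed. The return times $n^2$, and the detection of a wandering component by a constant non-periodic limit map, are from \cite{ABDPR}. The division of an orbit into three parts is classical in parabolic implosion, which goes back to Douady and Lavaurs \cite{Lavaurs}, and the cotangent is the leading term of the inverse approximate Fatou coordinate in \cite{ABDPR}. That the drift of $w$ cancels under $k\mapsto N-k$ was observed by Vivas \cite{Vivas} for the M\"obius map $z/(1-z)$, and was extended to all one-dimensional germs $z+z^2+O(z^3)$ in \cite{AB}. These two papers are the closest to our argument. The point added here is that the same symmetry disposes of the nonlinear and two-dimensional terms as well, directly in the original coordinates.

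\medskip

We mention that Berger and Biebler \cite{BB} have since found polynomial automorphisms of $\C^2$ with wandering Fatou components. Their construction takes place in the Newhouse domain and does not concern the maps $H$.

\section{Preliminaries and outline of the paper}

The Fatou set of $H$ is the largest open set on which the iterates form a normal family of maps into $\mathbb P^4$. The proof is the same if one asks for local boundedness instead.

We use the following classical facts; see the introduction and Appendix A of \cite{ABDPR}. The parabolic basin $\mathcal B_f$ is the open set of points whose $f$-orbit converges to $0$ without landing on $0$. We have $\Re(-1/f^K)\to+\infty$ locally uniformly on $\mathcal B_f$ as $K\to\infty$. There are holomorphic maps $\phi:\mathcal B_f\to\C$ and $\psi:\C\to\C$, the attracting and repelling Fatou coordinates, with
$$
\phi(f(z))=\phi(z)+1\qquad\text{and}\qquad f(\psi(Z))=\psi(Z+1).
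$$
With $b=1-a$ and the principal branch of the logarithm, they are normalized by
\begin{align}
\phi(z)&=-\frac1z-b\log\Big(-\frac1z\Big)+o(1) &&\text{as }\Re(-1/z)\to+\infty,\label{eq:phi}\\
-\frac1{\psi(Z)}&=Z+b\log(-Z)+o(1) &&\text{as }\Re Z\to-\infty.\label{eq:psi}
\end{align}
The \emph{Lavaurs map} is $\mathcal L_f=\psi\circ\phi:\mathcal B_f\to\C$. The next result from \cite{ABDPR} plays no role in our proof. As in \cite{HP}, it serves to supply polynomials that satisfy the hypothesis of Theorem \ref{main}.

\begin{propB}[\cite{ABDPR}]
For $r>0$ small and $a\in D(1-r,r)$, the Lavaurs map of $z+z^2+az^3$ has an attracting fixed point.
\end{propB}

For integers $N\ge4$ and $0\le k\le N$ we write
$$
\epsilon=\frac\pi N,\qquad \eta_k=\frac{2\pi^2(N-2k)}{N^4},\qquad m_k=\min(k,N-k),
$$
and we introduce the polydisk of perturbations
$$
E_N=\big\{e=(e_0,\dots,e_{N-1})\in\C^N:\ |e_k-\epsilon^2-\eta_k|<N^{-7/2}\text{ for all }k\big\}.
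$$
A point $(z_0,x_0)\in\C^2$ and a perturbation $e\in E_N$ determine an orbit
\begin{equation}\label{eq:orbit}
(z_{k+1},x_{k+1})=F(z_k,x_k)+(e_k,0),\qquad 0\le k<N.
\end{equation}
Its endpoint $T_{\delta,N}(z_0,x_0,e):=(z_N,x_N)$ is a polynomial function of $(z_0,x_0,e)$. Finally, define $\Lambda:\mathcal B_f\to\C^2$ by
$$
\Lambda(z)=\big(\mathcal L_f(z),\ \psi(\phi(z)-1)-\mathcal L_f(z)\big).
$$

Theorem \ref{main} rests on two propositions. The first takes the place of Proposition A in \cite{ABDPR} and Proposition A$'$ in \cite{HP}.

\begin{propA}
Let $Q\subset\mathcal B_f\times\C$ be compact.
\begin{enumerate}[(i)]
\item As $(\delta,N)\to(0,\infty)$ we have $T_{\delta,N}(z_0,x_0,e)-\Lambda(z_0)\to0$, uniformly on $Q\times E_N$.
\item There is a constant $M$ such that, for all small $|\delta|$ and all large $N$, every orbit with $(z_0,x_0,e)\in Q\times E_N$ satisfies
$$
\|(z_k,x_k)\|\le\frac{M}{1+m_k},\qquad 0\le k\le N.
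$$
\end{enumerate}
\end{propA}

\begin{propC}
There is an open ball $W\subset\C^2$ such that, uniformly for $(w,y)\in W$ and $|\delta|\le\frac12$, the points $(w_j,y_j)=G^j(w,y)$ converge to $(0,0)$ and satisfy
$$
\frac{\pi^2}{4}w_{n^2+k}=\epsilon^2+\eta_k+O\Big(\frac{\log N}{N^4}\Big),\qquad N=2n+1,\quad 0\le k<N.
$$
\end{propC}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: a trapping region.} Let $D\Subset\mathcal B_f$ be a disk centered at the attracting fixed point, with $\mathcal L_f(\overline D)\subset D$. Take a disk $D'$ so large that the bidisk $V=D\times D'$ contains $\Lambda(\overline D)$. For some $\theta<1$ the concentric bidisk $V_\theta$, whose radii are $\theta$ times those of $V$, still contains $\Lambda(\overline D)$.

Apply Proposition A$''$ with $Q=\overline V$. We obtain $0<\delta_0\le\frac12$ and $n_0$ such that for $|\delta|<\delta_0$ and $N\ge2n_0+1$ assertion (ii) holds and
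$$
T_{\delta,N}(V\times E_N)\subset V_\theta .
$$
Fix $\delta$ with $0<|\delta|<\delta_0$. By Proposition C we may increase $n_0$ so that
$$
e^{(n)}(w,y):=\big(\tfrac{\pi^2}{4}w_{n^2+k}\big)_{0\le k\le2n}\in E_{2n+1}
\qquad\text{for }n\ge n_0,\ (w,y)\in W.
$$
Let $U=H^{-n_0^2}\big(V\times G^{n_0^2}(W)\big)$, a nonempty connected open set. For $(z,x,w,y)\in U$ we have $(w,y)\in W$. Writing $H^{n^2}(z,x,w,y)=(v_n,G^{n^2}(w,y))$, we get $v_{n_0}\in V$ and, by induction,
$$
v_{n+1}=T_{\delta,2n+1}\big(v_n,e^{(n)}(w,y)\big)\in V_\theta\qquad\text{for }n\ge n_0 .
$$
By (ii) and Proposition C, all iterates $H^j$ with $j\ge n_0^2$ are uniformly bounded on $U$. Hence $U$ lies in a Fatou component $\Omega$.

\medskip
\emph{Step 2: a constant limit map.} The Kobayashi distance of a polydisk is the maximum of the Poincar\'e distances of its factors. In particular $\dist_V\le\theta\dist_{V_\theta}$ on $V_\theta$. Let $\Delta_n$ be the Kobayashi diameter of $v_n(U)$ in $V$, which is finite for $n>n_0$, and let $\sigma_n$ be that of $e^{(n)}(W)$ in $E_{2n+1}$. Since $N^{-4}\log N=o(N^{-7/2})$, Proposition C shows that $\sigma_n\to0$. The holomorphic map $T_{\delta,N}:V\times E_N\to V_\theta$ does not increase Kobayashi distances, so
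$$
\Delta_{n+1}\le\theta\max(\Delta_n,\sigma_n).
$$
Thus $\Delta_n\to0$, and some subsequence $H^{n_j^2}$ converges on $U$ to a constant $(v,0,0)$ with $v\in\overline{V_\theta}$. By normality and the identity principle it converges to this constant on all of $\Omega$.

\medskip
\emph{Step 3: $\Omega$ wanders.} Apply (ii) to the orbit starting at $v_{n_j}$, and let $j\to\infty$ with $k$ fixed. This gives $\|F^k(v)\|\le M/(1+k)$, so $H^k(v,0,0)=(F^k(v),0,0)$ tends to the origin. But $v\neq0$, because $0\notin\mathcal B_f$. Therefore $(v,0,0)$ is not periodic. If $H^\ell(\Omega)=\Omega$ for some $\ell\ge1$, then for $\omega\in\Omega$ we would have
$$
H^\ell(v,0,0)=\lim_{j\to\infty}H^\ell\big(H^{n_j^2}(\omega)\big)=\lim_{j\to\infty}H^{n_j^2}\big(H^\ell(\omega)\big)=(v,0,0),
$$
a contradiction. Since $H$ is invertible, the Fatou components $H^\ell(\Omega)$ are pairwise distinct.
\end{proof}

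\begin{remark}
Proposition A$'$ of \cite{HP} identifies the limit of the return maps for each fixed small $\delta$. We do not prove this, and the argument above shows that Theorem \ref{main} does not require it. The contraction in Step 2 also replaces Proposition B$'$ of \cite{HP}.
\end{remark}

Proposition C is proved in section 3. Section 4 contains the central computation, which describes the passage through the eggbeater. Proposition A$''$ is deduced from it in section 5.

\section{Orbits of $G$ and the proof of Proposition C}

Let $|\delta|\le\frac12$ and $W_R=\{(w,y):\Re(1/w)>R,\ |y|<3|w|^2\}$, where $R\geq1$. On $W_R$ we have $|w|<1/R$ and $q_2(w+\delta y)=-w^2+O(w^3)$. So for large $R$ the image $(w',y')=G(w,y)$ satisfies
$$
\frac1{w'}=\frac1w+1+O(w)\qquad\text{and}\qquad |y'|\le\Big(\frac52+O(|w|)\Big)|w|^2,
$$
with constants independent of $\delta$ and $R$. Fix $R$ so large that these estimates imply $\Re(1/w')>\Re(1/w)+\frac12$ and $|y'|<3|w'|^2$. Then $G(W_R)\subset W_R$ and $|w_j|<1/(R+j/2)$, so $(w_j,y_j)\to(0,0)$ uniformly.

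Let $W\Subset W_R$ be a ball. Summing the first estimate along an orbit gives $1/w_j=j+O(\log j)$, uniformly on $W$. For $N=2n+1$ and $0\le k<N$ we have $4n^2=(N-1)^2$, hence
$$
\frac{\pi^2}{4}w_{n^2+k}=\frac{\pi^2}{N^2-2(N-2k)+O(\log N)}
=\epsilon^2+\eta_k+O\Big(\frac{\log N}{N^4}\Big).
$$
\hfill$\square$

\section{Comparison with a model orbit}

\subsection{Notation}

Throughout this section $|\delta|\le\frac12$, $e\in E_N$, and $(z_k,x_k)$ is an orbit as in \eqref{eq:orbit}. \emph{All implied constants depend only on $f$.}

For $0<t<N$ put
$$
c(t)=-\epsilon\cot(\epsilon t)\qquad\text{and}\qquad p(t)=\frac{\epsilon^2}{\sin^2(\epsilon t)}.
$$
Then $c'=p=c^2+\epsilon^2$, $p'=2cp$ and $p''=2p^2+4c^2p$. With $m=\min(t,N-t)$ we have $\frac2\pi\epsilon m\le\sin(\epsilon t)\le\epsilon m$, and therefore
\begin{equation}\label{eq:size}
m^{-2}\le p(t)\le\tfrac{\pi^2}{4}m^{-2},\qquad c(t)=O(m^{-1}),\qquad p''(t)=O(m^{-4}).
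\end{equation}
Write $c_k=c(k)$ and $p_k=p(k)$. For $2\le k\le N-2$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
c_{k+1}&=c_k+c_k^2+\epsilon^2+c_kp_k+O(m_k^{-4}),\\
p_{k+1}&=p_k(1+2c_k)+O(m_k^{-4}).
\end{aligned}
\end{equation}

Let $\gamma=1/(1-\delta)$. Our model orbit is $(c_k,-\gamma c_k^2)$. For $0<k<N$ we measure the deviation from it by the numbers $d_k$ and $r_k$ defined by
$$
z_k=c_k+p_kd_k,\qquad x_k=-\gamma c_k^2+r_k .
$$
The increment of $d_k$ will turn out to be essentially
$$
\rho_k=\frac{(a-2\delta\gamma)c_k^3+\eta_k}{p_k}-c_k .
$$
Under $k\mapsto N-k$ the sequences $c_k$ and $\eta_k$ change sign, while $p_k$ does not. Together with \eqref{eq:size} and $\eta_k=O(N^{-3})$, this gives the only two properties of $\rho_k$ that we need:
\begin{equation}\label{eq:rho}
\rho_{N-k}=-\rho_k\qquad\text{and}\qquad\rho_k=O(m_k^{-1}).
\end{equation}

\subsection{Error estimates for one step}

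\begin{lemma}\label{lem:step}
Let $2\le k\le N-2$, and suppose that
\begin{equation}\label{eq:box}
|d_k|\le m_k^{1/4}\qquad\text{and}\qquad|r_k|\le m_k^{-5/2}.
\end{equation}
Then
$$
d_{k+1}=d_k+\rho_k+O(m_k^{-3/2})\qquad\text{and}\qquad r_{k+1}=\delta r_k+O(m_k^{-11/4}).
$$
\end{lemma}

\begin{proof}
We drop the index $k$ from $c,p,d,r,m,\eta$ and $\rho$. By \eqref{eq:size} and \eqref{eq:box},
$$
z_k+\delta x_k=c+s,\qquad\text{where}\quad s=pd-\delta\gamma c^2+\delta r=O(m^{-7/4}).
$$
The terms $s^2$, $c^2s$, $c^4$ and $cr$ are all $O(m^{-7/2})$. Hence
\begin{equation}\label{eq:q}
q_1(c+s)=c^2+2cpd+(a-2\delta\gamma)c^3+O(m^{-7/2}).
\end{equation}
Since $e_k=\epsilon^2+\eta+O(m^{-7/2})$, we obtain
$$
z_{k+1}=c+c^2+\epsilon^2+p(1+2c)d+(a-2\delta\gamma)c^3+\eta+O(m^{-7/2}).
$$
Now subtract $c_{k+1}$ and use both lines of \eqref{eq:taylor}:
\begin{align*}
p_{k+1}d_{k+1}&=p(1+2c)d+p\rho+O(m^{-7/2})\\
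&=p_{k+1}(d+\rho)+O(m^{-7/2}).
\end{align*}
Division by $p_{k+1}\ge(m+1)^{-2}$ proves the first estimate.

For the second, note that $q_1(c+s)=c^2+O(m^{-11/4})$ by \eqref{eq:q}, and that $c_{k+1}^2=c^2+O(m^{-3})$ by \eqref{eq:taylor}. So
$$
r_{k+1}=\delta x_k-q_1(c+s)+\gamma c_{k+1}^2=\delta r+(\gamma-\delta\gamma-1)c^2+O(m^{-11/4}),
$$
and $\gamma-\delta\gamma-1=0$.
\end{proof}

\subsection{Passing through the eggbeater}

\begin{prop}\label{prop:pass}
There is $K_0\geq2$, depending only on $f$, with the following property. Suppose that $K_0\le K<N/2$ and
\begin{equation}\label{eq:start}
|d_K|\le\tfrac12K^{1/4},\qquad|r_K|\le K^{-5/2}.
\end{equation}
Then \eqref{eq:box} holds for all $K\le k\le N-K$, and
$$
d_{N-K}=d_K+O(K^{-1/2}).
$$
\end{prop}

\begin{proof}
For $K\le k\le N-K$ let $S_k=\sum_{j=K}^{k-1}\rho_j$. If $k>N/2$, the terms with $N-k<j<k$ add up to zero by \eqref{eq:rho}. So for every $k$ only terms with $K\le j\le m_k$ remain, and
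$$
S_k=O(\log m_k),\qquad S_{N-K}=\rho_K=O(K^{-1}).
$$

We prove \eqref{eq:box} by induction. It holds for $k=K$. Let $K<k\le N-K$, and assume that it holds for the indices $K,\dots,k-1$. Since $\sum_{j=K}^{N-K}m_j^{-3/2}=O(K^{-1/2})$, Lemma \ref{lem:step} gives
\begin{equation}\label{eq:sum}
d_k=d_K+S_k+O(K^{-1/2}).
\end{equation}
Using \eqref{eq:start} and $m_k\ge K$ for $d_k$, and Lemma \ref{lem:step} with $m_{k-1}\ge m_k-1$ for $r_k$, we find
$$
|d_k|\le\tfrac12m_k^{1/4}+O(\log m_k),\qquad
|r_k|\le\tfrac12(m_k-1)^{-5/2}+O(m_k^{-11/4}).
$$
The constants depend only on $f$, and $m_k\ge K_0$. So these bounds imply \eqref{eq:box} if $K_0$ is large enough, which completes the induction. The last assertion is \eqref{eq:sum} for $k=N-K$.
\end{proof}

\section{Convergence to the Lavaurs map and proof of Proposition A$''$}

\subsection{One-dimensional estimates}

We first rewrite the normalizations of $\phi$ and $\psi$ in the form in which they will be used. Put
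$$
\zeta_K(Z)=\frac1K+\frac{Z+b\log K}{K^2}.
$$

\begin{lemma}\label{lem:fatou}
As $K\to\infty$,
\begin{enumerate}[(a)]
\item $K^2f^K(z)+K-b\log K\to\phi(z)$ locally uniformly on $\mathcal B_f$;
\item $f^{K-i}(\zeta_K(Z))\to\psi(Z-i)$ locally uniformly on $\C$, for $i=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z_K=-1/f^K(z)$. By \eqref{eq:phi} we have $Z_K-b\log Z_K=\phi(z)+K+o(1)$. Thus $Z_K/K\to1$, and then $Z_K=K+b\log K+\phi(z)+o(1)$. Taking reciprocals gives (a).

(b) By \eqref{eq:psi} we have $1/\psi(Z-K)=K-Z-b\log K+o(1)$, locally uniformly in $Z$. Taking reciprocals gives $\psi(Z-K)=\zeta_K(h_K(Z))$, where the entire functions $h_K$ converge locally uniformly to the identity. By Rouch\'e's theorem, for $Z$ in a bounded set and $K$ large there is $Z'$ with $h_K(Z')=Z$ and $Z'=Z+o(1)$ uniformly. Then
\[
f^{K-i}(\zeta_K(Z))=f^{K-i}(\psi(Z'-K))=\psi(Z'-i)=\psi(Z-i)+o(1).\qedhere
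\]
\end{proof}

\subsection{Proof of Proposition A$''$}

Fix a large integer $K$. In this proof $o(1)$ refers to the limit $(\delta,N)\to(0,\infty)$ \emph{with $K$ fixed}, and is uniform for $(z_0,x_0,e)\in Q\times E_N$. Constants in $O(\cdot)$ depend only on $f$ and $Q$. In this limit
$$
c_K\to-K^{-1},\qquad p_K\to K^{-2},\qquad\gamma\to1,
$$
and the maps $F+(e_k,0)$ converge locally uniformly to $F_0(z,x)=(f(z),-q_1(z))$. Note that
\begin{equation}\label{eq:F0}
F_0^K(z,x)=\big(f^K(z),\,-q_1(f^{K-1}(z))\big)=\big(f^K(z),\,f^{K-1}(z)-f^K(z)\big).
\end{equation}

\subsubsection*{Step 1: entering the eggbeater}

By continuity $(z_K,x_K)=F_0^K(z_0,x_0)+o(1)$, that is,
$$
d_K=K^2f^K(z_0)+K+o(1),\qquad r_K=K^{-2}-q_1(f^{K-1}(z_0))+o(1).
$$
Lemma \ref{lem:fatou}(a) shows that $d_K=O(\log K)+o(1)$. It also gives $f^{K-1}(z_0)=-K^{-1}+O(K^{-2}\log K)$, so $r_K=O(K^{-3}\log K)+o(1)$. Hence, for each large $K$, the inequalities \eqref{eq:start} hold once $(\delta,N)$ is close enough to $(0,\infty)$.

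\subsubsection*{Step 2: passing through the eggbeater}

Let $Z=d_{N-K}-b\log K$. Proposition \ref{prop:pass} and Step 1 give
$$
Z=K^2f^K(z_0)+K-b\log K+O(K^{-1/2})+o(1).
$$
So by Lemma \ref{lem:fatou}(a) there are numbers $\beta_K$, depending only on $K$, $f$ and $Q$, and tending to $0$ as $K\to\infty$, such that
\begin{equation}\label{eq:Z}
|Z-\phi(z_0)|\le\beta_K
\end{equation}
once $(\delta,N)$ is close enough to $(0,\infty)$.

\subsubsection*{Step 3: leaving the eggbeater}

We have $z_{N-K}=-c_K+p_Kd_{N-K}=\zeta_K(Z)+o(1)$, and $x_{N-K}$ is bounded by \eqref{eq:box}. Continuity of the last $K$ steps and \eqref{eq:F0} give
$$
(z_N,x_N)=\big(f^K(\zeta_K(Z)),\ f^{K-1}(\zeta_K(Z))-f^K(\zeta_K(Z))\big)+o(1).
$$
By \eqref{eq:Z} and Lemma \ref{lem:fatou}(b), the pair on the right lies within distance $\beta_K'$ of $\Lambda(z_0)$, where again $\beta_K'$ depends only on $K$, $f$ and $Q$, and tends to $0$ as $K\to\infty$. Thus for every large $K$
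$$
\limsup_{(\delta,N)\to(0,\infty)}\ \sup_{Q\times E_N}\|(z_N,x_N)-\Lambda(z_0)\|\le\beta_K'.
$$
The left side does not depend on $K$, so it is zero. This proves (i).

\subsubsection*{Step 4: the bound on the orbit}

Fix one large $K$, and let $(\delta,N)$ be close enough to $(0,\infty)$ for \eqref{eq:start} to hold. For $K\le k\le N-K$, Proposition \ref{prop:pass} and \eqref{eq:size} give $\|(z_k,x_k)\|=O(m_k^{-1})$. For the other indices $m_k<K$, and $(z_k,x_k)$ is obtained from $(z_0,x_0)$ or from $(z_{N-K},x_{N-K})$ by at most $K$ of the maps $F+(e_j,0)$. These points therefore lie in a bounded set that does not depend on $\delta$ or $N$. This proves (ii), and completes the proof of Proposition A$''$ and of Theorem \ref{main}.
\hfill$\square$

\end{document}
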